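\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\wa}{\mathcal{W}_{\A}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\zh}{\widehat{\mathcal{Z}}}
\newcommand{\zg}{\widehat{\mathcal{Z}}_{\A}^{\Gamma}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Brib}{\operatorname{Bord}^{\mathrm{rib}}_3}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{construction}[definition]{Construction}
\newtheorem{remark}[definition]{Remark}
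\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title{Orbifold graph TQFTs\\ from common refinements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carqueville, Mulevi\v{c}ius, Runkel, Schaumann and Scherl proved that every special orbifold datum for a 3-dimensional defect TQFT yields a TQFT on bordisms with embedded ribbon graphs.
We give a short proof of their theorem in its full generality.
Any two skeleta that carry the same ribbon graph are shown to have a common refinement, reached by repeating one operation: inserting a disc into a 3-cell.
This operation leaves the ribbon graph where it is, and invariance under it follows directly from the axioms.
Neither Pachner's theorem nor a calculus of moves for knotted graphs in skeleta is needed.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

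A special orbifold datum $\A$ for a 3-dimensional defect TQFT $\zz$ is a list of defect labels for the strata of a skeleton, subject to axioms which make the value of $\zz$ independent of the skeleton \cite{CRS}.
Carqueville, Mulevi\v{c}ius, Runkel, Schaumann and Scherl added Wilson lines to this construction.
They attach a category $\wa$ to $\A$, draw $\wa$-coloured ribbon graphs on skeleta, and evaluate the resulting defect bordisms.
Their main theorem \cite[Thm.\,4.15]{CMRSS1} says that the outcome is a symmetric monoidal functor
\begin{equation}\label{eq:main}
\zg\colon \Brib(\wa)\lra\Vect \, .
\end{equation}
This generalises the state sum graph TQFT of Turaev and Virelizier \cite{TV}.
It is used in \cite{CMRSS2} to show that Reshetikhin--Turaev theories close under orbifolds, and the construction was extended to defects of all dimensions in \cite{CM}.

The difficulty is to show that the value does not depend on the skeleton, or on the way the graph is drawn on it.
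The proof in \cite{CMRSS1}, which is the only one we know of, has three stages.
First, admissible skeleta are connected by local moves, through a reduction to an oriented form of Pachner's theorem \cite[Thm.\,2.12 \& App.\,A]{CMRSS1}.
Second, drawings of the same graph are connected by ten further types of moves, through an adaptation of the argument in \cite[Sect.\,14.4--14.7]{TV}.
Third, $\wa$ is shown to be a ribbon category and each type of move is checked, with the help of identities from \cite{MR}.

The proof below uses none of these results.
It takes only definitions from \cite{CMRSS1}, and otherwise relies on the textbook facts listed at the start of Section~\ref{sec:top}.
It has two ingredients.

\subsubsection*{Inserting discs}

We think of a ribbon graph as a surface contained in the skeleton.
If a 3-cell of the skeleton is divided in two by a disc, this surface is still contained in the new skeleton.
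The value does not change (Proposition~\ref{prop:disc}): slide the boundary of the disc until only a small bubble is left, and remove the bubble.
For skeleta without graphs this manoeuvre is \cite[Lem.\,A.6]{CMRSS1}.

The new point is that no other change of skeleton is needed.
By Theorem~\ref{thm:refine}, two skeleta that carry the same ribbon graph can be made equal by inserting discs into both.
The surface is fixed throughout, so Reidemeister moves and changes of framing never arise.

\subsubsection*{Dissections}

Two cell decompositions acquire a common subdivision when their cells are bisected by enough planes.
This is classical, see \cite[Sect.\,1.7]{St}.
Siebenmann \cite{Si} deduced the Reidemeister--Singer theorem from it, and his argument is the closest in spirit to ours.
Bisections also serve as moves for Turaev--Viro state sums in \cite{BK}; their completeness is derived in \cite{Ki} from Alexander's theorem on stellar moves.

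Bisection does not apply directly to orbifolds, because it produces edges and vertices of high valence, for which $\A$ has no labels.
We therefore cut the bordism into \textsl{half-open} cells, and thicken each cell, whatever its dimension, to a 3-cell.
Such thickenings are familiar from handle decompositions, and are used for state sums in \cite{Wa}.
The result always has generic singularities, and the face relation orders its 3-cells, so it is automatically admissible.
A bisection becomes the insertion of two discs.
Finally, every admissible skeleton is itself a thickening: assign each of its points to the lowest adjacent 3-cell (Proposition~\ref{prop:thick}).

\medskip

Section~\ref{sec:top} proves the refinement theorem, with one cell-by-cell verification placed in Appendix~\ref{app:thick}.
Section~\ref{sec:defect} recalls the axioms for $\A$ and $\wa$.
Section~\ref{sec:orb} proves invariance under the insertion of discs, and then \eqref{eq:main}.
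That $\wa$ is a ribbon category comes out as a consequence.

\section{Topological preliminaries}\label{sec:top}

After fixing the language of skeleta and diagrams in Section~\ref{sec:skeleta}, we introduce dissections in Section~\ref{sec:diss} and use them to construct common refinements in Section~\ref{sec:refine}.

Bordisms are compact oriented 3-manifolds.
As is customary in this dimension, we pass freely between smooth and piecewise linear objects, and we work with the latter.
Besides the existence of common triangulations, isotopy extension and general position \cite{RS}, we use three standard facts.
\begin{itemize}
\item
\textsl{The Alexander trick} \cite{RS}.
A homeomorphism between the boundaries of two balls extends to the balls.
A homeomorphism of a regular cell complex that preserves every cell is isotopic to the identity through such homeomorphisms, relative to any subcomplex that it fixes pointwise.
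\item
\textsl{The Schoenflies theorem} in dimensions 2 and 3 \cite{Mo}.
In particular, a properly embedded disc cuts a 3-ball into two balls, and a compact contractible 3-manifold whose interior embeds in $\R^3$ is a ball.
\item
\textsl{The nerve theorem} \cite[Thm.\,10.6]{Bj}.
If a polyhedron is covered by finitely many subpolyhedra whose non-empty intersections are all contractible, then it is homotopy equivalent to the nerve of the cover.
\end{itemize}

\subsection{Skeleta and diagrams}\label{sec:skeleta}

For $0\leqslant k\leqslant 3$ consider the local model
\begin{equation}
U_k=\big\{(x_0,\dots,x_k)\in\R^{k+1} \;\big|\; \textstyle\sum_i x_i=0\big\}\times\R^{3-k} \, .
\end{equation}
Its \textsl{chamber} $i$ is the set on which $x_i=\max(x_0,\dots,x_k)$.
Two chambers $i<j$ meet in the \textsl{wall} $ij$, which we co-orient from $i$ to $j$.
For $k\leqslant2$, replacing the last factor $\R$ by $[0,\infty)$ gives the models for boundary points.

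\begin{definition}
A \textsl{foam} in a bordism $M$ is a compact subpolyhedron $S$ with co-oriented 2-strata which near every point of $M$ looks like the union of the walls of a local model.
Its 0-, 1- and 2-strata are its \textsl{vertices}, \textsl{edges} and \textsl{faces}.
Its \textsl{regions} are the components of the compact manifold obtained by cutting $M$ along $S$.
A \textsl{skeleton} is a foam in which every region is a ball that meets $\partial M$ in a disc or not at all.
\end{definition}

These skeleta are the admissible skeleta of \cite[Def.\,2.7]{CMRSS1}.
The co-orientations determine the order of the chambers at each point, and with it the orientations of all strata.
The order is only local, and several chambers at one point may belong to the same region.
Skeleta of surfaces are defined in the same way, and $S\cap\partial M$ is a skeleton of $\partial M$ if $S$ is one of $M$.

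\begin{definition}
A \textsl{sheet} of a foam $S$ is a compact co-oriented surface $Q\subset S$ whose co-orientation agrees with that of the faces of $S$, and which meets $\partial M$ in arcs of $\partial Q$.
The closure of the rest of $\partial Q$ is the \textsl{rim} of $Q$.
Graphs in $Q$, and their isotopies, always stay off the rim.
\end{definition}

At a point off its rim, a sheet divides the chambers $0,\dots,k$ into two sets and contains all walls between them.
By the condition on co-orientations, the negative and the positive side are
\begin{equation}\label{eq:sides}
\{0,\dots,j\}\quad\text{and}\quad\{j+1,\dots,k\}\qquad\text{for some } j<k \, .
\end{equation}
So locally there are two sheets through an edge, and three through a vertex.

We regard a ribbon graph in $M$ as a surface $R$, co-oriented by the framing, which is a thin neighbourhood of its \textsl{core} of strands and coupons.

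\begin{definition}
A \textsl{diagram} $(S,d)$ of $R$ consists of a skeleton $S$ and the core $d$ of a ribbon graph which is isotopic to $R$ relative to $\partial M$ and is a sheet of $S$.
We require $d$ to be \textsl{generic}: its coupons lie inside faces, and its strands avoid the vertices and cross the edges transversally.
These crossing points are the \textsl{switches}.
\end{definition}

The two sheets through an edge, each crossed in two directions, give the four positive switches of \cite{CMRSS1}.
Hence diagrams are the positive admissible ribbon diagrams of \cite[Def.\,2.13]{CMRSS1} that have no double points.
A double point can be \textsl{resolved} as follows.
Replace a small disc around it by a bubble, that is, by two hemispheres co-oriented like the disc.
Lead the over-crossing strand across the hemisphere on the positive side, and the other strand across the other hemisphere.
Resolving all double points gives a diagram of the same ribbon graph.

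On the boundary, a diagram induces a skeleton $G$ with the punctures on its edges and the framing vectors pointing to their positive sides.
We call any such $G$ a \textsl{skeleton of the punctured surface}, and take the ends of ribbons to be short arcs of $G$.
Every punctured surface has a skeleton: move the dual of a triangulation with ordered vertices into position.

\begin{definition}
A foam $S'$ arises from a skeleton $S$ by \textsl{inserting a disc} if $S'=S\cup D$, where $S$ keeps its co-orientations and $D$ is a co-oriented disc, properly embedded in a region of $S$ and disjoint from $\partial M$.
\end{definition}

In this situation $S'$ is a skeleton with the same boundary as $S$, and every sheet of $S$ is a sheet of $S'$.

\subsection{Dissections}\label{sec:diss}

Let $L$ be a triangulation of $M$.
Simplices are understood to be open, and $s<t$ means that $s$ is a proper face of $t$.
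Write $b_s$ for the barycentre of $s$, a vertex of the barycentric subdivision $L'$.
The \textsl{handle} $H(s)$ is the set of points at which the barycentric coordinate of $b_s$ in $L'$ is the largest one.
Distinct handles $H(s_0),\dots,H(s_k)$ meet if and only if the $s_i$ form a chain.
They then meet in a ball, in the manner of the chambers of $U_k$.
The handle $H(s)$ meets $\partial M$ only if $s\subset\partial M$.

\begin{definition}
A \textsl{dissection} $\PP$ of $L$ declares each pair $s<t$ to be either \textsl{joined} or \textsl{cut}, such that for all $s<t<u$,
\begin{equation}\label{eq:diss}
s<u \text{ is joined}\quad\Longleftrightarrow\quad s<t \text{ and } t<u \text{ are both joined.}
\end{equation}
The joined pairs partially order the simplices, and the connected components of this poset are the \textsl{pieces} of $\PP$.
The \textsl{thickening} $\Th(\PP)$ is the union of the discs $H(s)\cap H(t)$ over all cut pairs $s<t$, co-oriented from $H(s)$ to $H(t)$.
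\end{definition}

We call a piece \textsl{ball-like} if, as a poset, it consists of the simplices of a triangulated ball of some dimension, with some or all of the boundary simplices omitted.

\begin{lemma}\label{lem:foam}
The thickening $\Th(\PP)$ is a foam whose regions correspond to the pieces of $\PP$.
The region of a ball-like piece is contractible.
\end{lemma}

\begin{proof}
By \eqref{eq:diss}, the joined pairs divide every chain into blocks of consecutive elements.
Deleting the wall between two consecutive chambers of $U_k$ leaves a copy of $U_{k-1}$.
So $\Th(\PP)$ is a foam, with the blocks as its chambers.

A region is obtained by gluing the handles of one piece $X$ along the joined pairs.
By the nerve theorem it is homotopy equivalent to the order complex of $X$.
If $X$ is ball-like, the union of its simplices in the ball is contractible, since it contains the interior.
This union deformation retracts onto the order complex: shrink to zero the barycentric coordinates of the $b_t$ with $t\notin X$.
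\end{proof}

Let $X$ be a piece, and let $Y\subset X$ be closed in $X$, that is, downward closed in the poset.
Cutting all pairs between $Y$ and $X\setminus Y$ preserves \eqref{eq:diss}.
We call this a \textsl{split} if $X$, $Y$ and $X\setminus Y$ are ball-like and $Y$ is disjoint from $\partial M$.

\begin{lemma}\label{lem:split}
If $\Th(\PP)$ is a skeleton, then a split changes it by inserting a disc.
\end{lemma}

\begin{proof}
The new walls form a compact surface $D$, properly embedded in the region of $X$ and disjoint from $\partial M$.
This region is contractible, and so are the two parts into which $D$ divides it.
By the Mayer--Vietoris sequence $D$ has the integral homology of a point, so it is a disc.
\end{proof}

Now let $S$ be a foam whose strata are unions of simplices of $L$, and let $m(s)$ be the lowest chamber of $S$ at the simplex $s$.
For $s<t$, the chambers at $t$ form an ordered subset of those at $s$, so $m(s)\leqslant m(t)$.
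Hence the rule
\begin{equation}
s<t \text{ is joined}\quad\Longleftrightarrow\quad m(s)=m(t)
\end{equation}
defines a dissection $\PP_S$.
To see its pieces, cut $M$ along $S$ and keep, of the several copies of a point of $S$, only the one in the lowest chamber.
A pair of simplices is joined exactly if the copies kept are incident.
Thus there is one piece $X_V$ for each region $V$ of $S$, and $X_V$ is $V$ with part of its boundary omitted.

The \textsl{dual cell} $s^*$ of a simplex $s$ is the subcomplex of $L'$ spanned by the $b_t$ with $t\geqslant s$.
The dual cells and their non-empty intersections with $\partial M$ form a regular cell decomposition of $M$.

\begin{proposition}\label{prop:thick}
For every foam $S$ as above there is a homeomorphism $h_S$ of $M$ which maps $S$ onto $\Th(\PP_S)$, preserves co-orientations, and has the following properties.
\begin{enumerate}
\item\label{it:bdy}
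It maps every dual cell to itself, and its restriction to $\partial M$ depends only on $S\cap\partial M$.
\item\label{it:sheet}
If a subcomplex $Q$ is a sheet of $S$, and $s\subset Q$ is a simplex not contained in the rim, then the set $h_S(Q\cap s^*)$ depends only on $Q$ and $s$, and not on $S$.
\end{enumerate}
\end{proposition}

The idea is that $\Th(\PP_S)$ is just $S$ pushed slightly to its positive side.
Appendix~\ref{app:thick} constructs $h_S$ one dual cell at a time.

\subsection{Common refinements}\label{sec:refine}

Gluing a cylinder to the boundary changes neither a bordism nor a diagram, up to isomorphism.
In both proofs below we therefore call the given bordism $M_0$, put
\begin{equation}
M=M_0\cup\big(\partial M_0\times[0,1]\big) \, ,
\end{equation}
and extend ribbon graphs and skeleta over the collar as products.

\begin{lemma}\label{lem:exist}
Every ribbon graph $R$ has a diagram that induces a prescribed skeleton $G$ on the punctured boundary.
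\end{lemma}

\begin{proof}
Let $N$ be a thin regular neighbourhood of $R\cap M_0$ in $M_0$.
Then $S_0=\partial N\cup\partial M_0\cup(G\times[0,1])$ is a foam, if we let $N$ be lowest, then $M_0\setminus N$, and then the chambers in the collar in the order given by $G$.
As in \cite[Lem.\,14.1]{TV}, push $R\cap M_0$ along its framing into $\partial N$, keeping the ends fixed.
This makes $R$ a sheet of $S_0$.
(Where it enters the collar there are chambers $N<a<b$, and it separates $N$ and $a$ from $b$.)

Triangulate $M$ compatibly with $S_0$, and obtain $\PP$ from $\PP_{S_0}$ by cutting all pairs $s<t$ with $s\subset M_0$.
The pieces of $\PP$ are the single simplices of $M_0$, and one ball-like piece in the collar for each region of $G$.
The regions of the former are handles in the interior of $M$.
The regions of the latter are contractible, meet $\partial M$ in a disc, and lie in the collar, which embeds in $\R^3$.
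So they are balls as well.
Thus $h_{S_0}^{-1}(\Th(\PP))$ is a skeleton that contains $S_0$ and has boundary $G$.
Finally, make the core of $R$ generic.
\end{proof}

\begin{theorem}\label{thm:refine}
Let $(S,d)$ and $(S',d')$ be diagrams of the same ribbon graph in $M$ that agree on $\partial M$.
After applying to $(S',d')$ an orientation-preserving homeomorphism of $M$ that fixes $\partial M$ pointwise, the following hold.
\begin{enumerate}
\item
There is a skeleton $T$ that arises both from $S$ and from $S'$ by inserting finitely many discs.
\item
There is a common sheet $Q$ of $S$ and $S'$ within which $d$ and $d'$, as embeddings of the core, are isotopic relative to $\partial M$.
\end{enumerate}
\end{theorem}

\begin{proof}
By isotopy extension we may assume that both skeleta contain the same ribbon graph $R$ as a sheet, and that $d=d'$.
Attach the collar, in which $S$ and $S'$ agree.

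Identify each region of $S\cap M_0$ and each region of $S'\cap M_0$ with a tetrahedron.
Choose a triangulation $K$ of $M_0$, compatible with both skeleta, such that all these identifications are linear on simplices.
The following steps cut up the pieces $X_V$ of $\PP_S$.
We take $L$ to be a triangulation of $M$ in which $R$, $d$ and all sets occurring in these steps, for $S$ and for $S'$, are unions of simplices.

\begin{enumerate}[label=(\arabic*)]
\item
If a region $V$ meets $\partial M$, it is the union of a region $V_0$ of $S\cap M_0$ and a cylinder in the collar.
Split $X_V\cap V_0$ off from $X_V$.
For all other regions put $V_0=V$.
\item
From $X_V\cap V_0$, split off the simplices of $K$ that lie in $\partial V_0$, one at a time and in order of increasing dimension.
Each is closed in what remains.
We are left with the interior of the tetrahedron $V_0$.
\item
A hyperplane that bisects a relatively open convex polytope $X$ divides it into three such polytopes $X_-$, $X_0$, $X_+$.
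This is achieved by two splits: split off $X_-\cup X_0$, and from it $X_0$.
In this way cut the interior of $V_0$ successively by all planes spanned by triangles of $K$ in $V_0$.
Every simplex of $K$ in $V_0$ is described by sign conditions with respect to these planes.
So now every piece in $M_0$ lies in a single simplex $\sigma$ of $K$, and the pieces in $\sigma$ are the cells of an arrangement $\mathcal H_\sigma$ of hyperplanes in $\sigma$.
For the simplices of step~(2) this arrangement is empty.
\item
Steps (1)--(3) for $S'$ give arrangements $\mathcal H'_\sigma$.
Cut the pieces in each $\sigma$ by these hyperplanes too.
\end{enumerate}

The pieces of the resulting dissection $\PP$ are those in the collar, and the cells of the arrangements $\mathcal H_\sigma\cup\mathcal H'_\sigma$.
Inside such a cell all incident pairs are joined.
This description is symmetric in $S$ and $S'$, so $\PP$ arises by splits from $\PP_{S'}$ as well.
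By Lemma~\ref{lem:split} and Proposition~\ref{prop:thick}, $\Th(\PP)$ arises by inserting discs both from $h_S(S)$ and from $h_{S'}(S')$.
Put
\begin{equation}
f=h_S^{-1}\circ h_{S'} \, ,\qquad T=h_S^{-1}\big(\Th(\PP)\big) \, .
\end{equation}
By Proposition~\ref{prop:thick}\,\ref{it:bdy}, $f$ preserves all dual cells and fixes $\partial M$ pointwise.
This proves part (i) for $S$ and $f(S')$.

Let $Q$ be the union of the discs $R\cap v^*$ over the vertices $v$ of $L$ in $d$.
It is a neighbourhood of $d$ in $R$.
It is also a regular cell complex, whose cells are sets $R\cap s^*$ with $s$ off the rim of $R$, and their intersections with $\partial M$.
By Proposition~\ref{prop:thick}\,\ref{it:sheet}, $f$ maps each of these cells to itself.
Hence $Q$ is a sheet of both $S$ and $f(S')$, and by the Alexander trick $f(d)$ is isotopic to $d$ within $Q$, relative to $\partial M$.
\end{proof}

\section{Defect TQFTs}\label{sec:defect}

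This section restates the algebraic definitions of \cite{CMRSS1} in the language of Section~\ref{sec:skeleta}, keeping the names of the axioms.

Let $\zz$ be any 3-dimensional defect TQFT and $\zh$ its line defect completion \cite[Def.\,3.5]{CMRSS1}.
All that matters here is that $\zh$ is a symmetric monoidal functor from stratified, labelled bordisms to $\Vect$.
A 0-stratum is labelled by a vector in the state space of its link, and is evaluated by removing a small ball and inserting this vector.
By functoriality, a labelled ball inside a bordism may be replaced by any other one with the same boundary and the same vector, or by a point labelled with that vector.
The axioms below are equalities between such vectors.

\subsection{Special orbifold data}

A \textsl{special orbifold datum} $\A$ for $\zh$ consists of labels $\A_3$, $\A_2$, $\A_1$ and $\A_0^\pm$ for the regions, faces, edges and oriented vertices of foams, such that $\zh$ is invariant under the following moves \cite[Def.\,4.1]{CMRSS1}.
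\begin{description}
\item[(O1)]
One \textsl{triangle move}.
A triangle move is dual to the 2-3 move on tetrahedra and involves five totally ordered chambers.
The axiom is the pentagon identity, which is this move for one particular order and orientation.
\item[(O2)--(O7)]
The \textsl{lune moves}.
Two vertices with the same chambers $0,1,2,3$ cancel if they are the corners of a bigon $ij$.
There is one axiom for each of the six pairs $ij$.\footnote{The reflection that exchanges the two vertices preserves all chambers, so the pair $ij$ determines the move up to orientation-preserving isomorphism. The three further lune moves counted in \cite[Sect.\,2.2.2]{CMRSS1}, in which the bigon of (O4)--(O6) is reversed, are these same moves rotated by a half-turn.}
Those for $02$ and $13$ are (O2) and (O3), and say that $\A_0^+$ and $\A_0^-$ are mutually inverse.
\item[(O8)]
The \textsl{bubble moves}.
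A bubble on a face can be removed, whichever of the three chambers is inside it.
\end{description}

\subsection{Wilson lines}\label{sec:wilson}

An object of $\wa$ is a line defect in an $\A_2$-labelled surface, together with labels $\tau_1,\tau_2,\overline\tau_1,\overline\tau_2$ for the four kinds of switches \cite[Def.\,4.8]{CMRSS1}.
Objects satisfy the first two conditions below, and morphisms are the point defects that satisfy the third.
\begin{description}
\item[(T1)--(T3)]
At a vertex of one fixed orientation, a strand that joins the wall $03$ to the wall $j(j+1)$ within the sheet \eqref{eq:sides} can be moved across the vertex.
There is one axiom for each $j\in\{0,1,2\}$.
\item[(T4)--(T7)]
In either sheet through an edge, a strand that crosses the edge and returns at once can be pulled back.
The four axioms cover both sides of the edge and both directions of the strand.
\item[(M)]
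In either sheet through an edge, a morphism can be moved across the edge, so that the switch on its source is traded for the switch on its target.
\end{description}
The switch of a tensor product is by definition the succession of the switches of its factors, and the switch of a dual object is that of the reversed strand.
So (M) applies to coupons with any number of legs.
The braiding $c$ and the morphism $c^{-1}$ are defined, following \cite{MR}, as the vectors of the resolved double points of Section~\ref{sec:skeleta}.
We assume none of their properties.

Let $d$ be a generic $\wa$-coloured graph in a sheet of a foam $S$.
We write $|S,d|$ for the linear map that $\zh$ assigns to $M$ when $S$ is labelled by $\A$ and the switches are labelled as above.
In \cite[Def.\,4.11]{CMRSS1} double points are allowed too, and are evaluated as coupons labelled $c^{\pm1}$.
By the definition of $c^{\pm1}$, resolving them does not change the value.

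\section{Orbifold graph TQFTs}\label{sec:orb}

Fix a special orbifold datum $\A$ for $\zh$.
We show in Section~\ref{sec:inv} that $|S,d|$ is unchanged by the two operations in Theorem~\ref{thm:refine}, and obtain the functor $\zg$ in Section~\ref{sec:functor}.

\subsection{Independence of the diagram}\label{sec:inv}

The first two lemmas free the axioms from their particular orientations.
The first is \cite[Lem.\,3.15]{CRS}, and identities of the kind in the second appear in \cite{MR}.
We include short proofs.

\begin{lemma}\label{lem:triangle}
$\zh$ is invariant under all triangle moves.
\end{lemma}

\begin{proof}
Let $t_0,\dots,t_4$ be the tetrahedra in the boundary of the ordered 4-simplex, and let $\varepsilon$ be an orientation of this boundary.
Write $[I]_\varepsilon$ for the vector of the foam dual to the ball $\bigcup_{i\in I}t_i$.
The triangle moves are the twenty identities
\begin{equation}
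(I,\varepsilon)\colon\qquad [I]_\varepsilon=[I^{\mathrm c}]_{-\varepsilon} \, ,\qquad I\subset\{0,\dots,4\} \, ,\quad |I|=2 \, .
\end{equation}
Let $I^{\mathrm c}=J\sqcup\{j\}$, and glue $t_j$ with orientation $\varepsilon$ to both sides, along the two triangles it shares with the $t_i$, $i\in I$.
On the right the two copies of $t_j$ cancel by a lune move, and we get $[J^{\mathrm c}]_\varepsilon=[J]_{-\varepsilon}$.
Thus $(I,\varepsilon)$ implies $(J,-\varepsilon)$ whenever $I\cap J=\varnothing$.
The graph of disjoint pairs is connected and contains the odd cycle $01,23,04,12,34$.
So (O1) implies all twenty identities.
\end{proof}

\begin{lemma}\label{lem:slide}
If two generic coloured graphs $d$ and $d'$ are isotopic within a sheet $Q$ of $S$, relative to $\partial M$, then $|S,d|=|S,d'|$.
\end{lemma}

\begin{proof}
The edges and vertices of $S$ trace a graph on $Q$.
Keep the coupons small and the isotopy generic.
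Then the labelled bordism changes only when (a) a strand becomes tangent to an edge, (b) a strand passes a vertex, or (c) a coupon passes an edge.
Case (a) is (T4)--(T7).

In cases (b) and (c), a line of one graph passes a node of the other.
It crosses some consecutive legs of the node before, and the remaining legs afterwards.
Given one such identity, attach a further switch at one end of the line on both sides, and cancel a pair of switches on one side by (a).
This transfers a leg from one group to the other.
By repeating this we reach every division of the legs, for either direction of the line.
So one identity for each node and sheet is enough.

For a coupon this is (M), and for vertices of one orientation it is (T1)--(T3).
The latter have the form $\alpha\circ u=v\circ\alpha$, where $\alpha$ is the vertex and $u,v$ are composites of switches.
By (O2) and (O3), the oppositely oriented vertex is $\alpha^{-1}$, and $u\circ\alpha^{-1}=\alpha^{-1}\circ v$ is the identity required for it.
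\end{proof}

We can therefore define $|S,d|$ for any coloured graph $d$ in a sheet, by first making it generic within that sheet.

\begin{proposition}\label{prop:disc}
Let $d$ be a coloured graph in a sheet $Q$ of a skeleton $S$, and let $S\cup D$ arise by inserting a disc.
Then $|S\cup D,d|=|S,d|$.
\end{proposition}

\begin{proof}
Let $V$ be the region containing $D$.
The sphere $\partial V$ meets $\partial M$ in at most one disc, so $\partial D$ bounds a disc in $\partial V$ that misses $\partial M$.
Shrink $\partial D$ within it to a small circle in a face of $S$, away from $d$, and extend this to an isotopy $D_t$ of $D$ in $V$.
By the Schoenflies theorem and the Alexander trick, a homeomorphism of $V$ that fixes $\partial V$ turns $D_1$ into a small cap.
So $|S\cup D_1,d|=|S,d|$ by (O8).

Choose the isotopy generic, and such that only a short arc of $\partial D_t$ moves at any time.
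This arc lies on the boundary of a chamber $a$ of $S$.
The edges of $S$ trace a trivalent graph there, together with any parts of $\partial D_t$ that arrive from other chambers.
(The latter occur if $V$ lies on both sides of a face.)
The disc divides $a$ into two chambers $a^-<a^+$, which take the place of $a$ in the order.
Hence $S\cup D_t$ is a foam except at finitely many times, when the arc is tangent to an edge of the trivalent graph or passes one of its vertices.
The first event is a lune move and the second is a triangle move, in both cases with totally ordered chambers.

Since $S$ does not move, $Q$ is a sheet of all these foams.
Given a time $t_0$, use Lemma~\ref{lem:slide} to put $d$ in general position with respect to $S\cup D_{t_0}$, away from the point of the event if there is one.
For $t$ near $t_0$, the labelled bordisms are then isomorphic or differ by a lune or triangle move in a ball disjoint from $d$.
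By (O2)--(O7) and Lemma~\ref{lem:triangle}, $|S\cup D_t,d|$ does not depend on $t$.
\end{proof}

\begin{corollary}\label{cor:indep}
If $(S,d)$ and $(S',d')$ are diagrams of the same $\wa$-coloured ribbon graph that agree on $\partial M$, then $|S,d|=|S',d'|$.
The same holds for diagrams with double points.
\end{corollary}

\begin{proof}
Resolve all double points and apply Theorem~\ref{thm:refine}.
The homeomorphism in it does not change $|S',d'|$.
Proposition~\ref{prop:disc} and Lemma~\ref{lem:slide} give
\[
|S,d|=|T,d|=|T,d'|=|S',d'| \, . \qedhere
\]
\end{proof}

\subsection{The functor}\label{sec:functor}

What remains is formal.
For an object $\Sigma$ of $\Brib(\wa)$ with a skeleton $G$, let $\zh(\Sigma,G)$ be the state space of $\Sigma$ with $G$ labelled by $\A$.
Let $M\colon\Sigma\lra\Sigma'$ be a morphism, whose coloured ribbon graph we omit from the notation.
By Lemma~\ref{lem:exist} and Corollary~\ref{cor:indep}, any skeleta $G$ of $\Sigma$ and $G'$ of $\Sigma'$ determine a linear map
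\begin{equation}
|M|_G^{G'}:=|S,d|\colon\ \zh(\Sigma,G)\lra\zh(\Sigma',G') \, ,
\end{equation}
where $(S,d)$ is any diagram with this boundary.
It depends only on the isomorphism class of $M$, since isomorphisms carry diagrams to diagrams.
Two balls glued along a boundary disc form a ball, so diagrams glue to diagrams.
As $\zh$ is a monoidal functor,
\begin{equation}\label{eq:glue}
|N|_{G'}^{G''}\circ|M|_G^{G'}=|N\circ M|_G^{G''} \, ,\qquad
|M_1\sqcup M_2|_{G_1\sqcup G_2}^{G_1'\sqcup G_2'}=|M_1|_{G_1}^{G_1'}\otimes|M_2|_{G_2}^{G_2'} \, .
\end{equation}
In particular the maps $\Psi_G^{G'}:=|\Sigma\times[0,1]|_G^{G'}$ satisfy $\Psi_{G'}^{G''}\circ\Psi_G^{G'}=\Psi_G^{G''}$.
The following is \cite[Constr.\,4.14]{CMRSS1}.

\begin{construction}\label{con:functor}
Let $\zg(\Sigma)$ be the colimit of the maps $\Psi_G^{G'}$ over all skeleta of $\Sigma$, with structure maps $\pi_G\colon\zh(\Sigma,G)\lra\zg(\Sigma)$.
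Let $\iota_G\colon\zg(\Sigma)\lra\zh(\Sigma,G)$ be the map determined by $\iota_G\circ\pi_{G'}=\Psi_{G'}^G$ for all $G'$.
For a morphism $M\colon\Sigma\lra\Sigma'$, choose skeleta $G$ and $G'$ and set
\begin{equation}\label{eq:functor}
\zg(M)=\pi_{G'}\circ|M|_G^{G'}\circ\iota_G \, .
\end{equation}
\end{construction}

\begin{theorem}[{\cite[Thm.\,4.15]{CMRSS1}}]
For every defect TQFT $\zz$ and every special orbifold datum $\A$ for $\zh$, Construction~\ref{con:functor} is independent of all choices and defines a symmetric monoidal functor $\zg\colon\Brib(\wa)\lra\Vect$.
\end{theorem}

\begin{proof}
The definition of the colimit and its universal property give
\begin{equation}\label{eq:pi}
\pi_{G'}\circ\Psi_G^{G'}=\pi_G \, ,\quad
\Psi_G^{G'}\circ\iota_G=\iota_{G'} \, ,\quad
\iota_G\circ\pi_G=\Psi_G^G \, ,\quad
\pi_G\circ\iota_G=\mathrm{id} \, .
\end{equation}
By \eqref{eq:glue}, changing $G$ or $G'$ composes $|M|_G^{G'}$ with a map $\Psi$.
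The first two identities in \eqref{eq:pi} absorb this map, so \eqref{eq:functor} is well defined.
Cylinders are sent to $\pi_G\circ\Psi_G^G\circ\iota_G=\mathrm{id}$, and
\begin{equation}
\zg(N)\circ\zg(M)=\pi_{G''}\circ|N|_{G'}^{G''}\circ\Psi_{G'}^{G'}\circ|M|_G^{G'}\circ\iota_G=\zg(N\circ M) \, .
\end{equation}

By \eqref{eq:pi}, $\iota_G$ identifies $\zg(\Sigma)$ with the image of the idempotent $\Psi_G^G$.
By \eqref{eq:glue}, the maps $\Psi$ of a disjoint union are the tensor products of those of its parts.
So the monoidal structure of $\zh$ restricts to isomorphisms $\zg(\Sigma_1)\otimes\zg(\Sigma_2)\cong\zg(\Sigma_1\sqcup\Sigma_2)$, which are independent of the skeleta and natural, again by \eqref{eq:glue}.
Also $\zg(\varnothing)=\zh(\varnothing)$.
The associators, unitors and symmetries of $\Brib(\wa)$ are mapping cylinders.
Each has a diagram given by a diagram of a cylinder followed by the corresponding structure morphism for defect bordisms.
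Hence $\zg$ inherits the coherence and symmetry conditions from $\zh$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item
The ribbon structure of $\wa$ \cite[Prop.\,4.9]{CMRSS1} was not used, and it now follows.
The duality morphisms of line defects satisfy (M) by Lemma~\ref{lem:slide}, so $\wa$ inherits their pivotal structure.
Apply Corollary~\ref{cor:indep} to a 3-ball.
With three half-discs as the skeleton, it shows that $c^{\pm1}$ satisfies (M).
With the equatorial disc as the skeleton, it shows that the value of a tangle diagram depends only on the isotopy class of its ribbon graph.
This gives the invertibility and naturality of $c$, the hexagon identities, and the equality of the left and right twists.
\item
For the empty graph, Theorem~\ref{thm:refine} and the proof of Proposition~\ref{prop:disc} connect any two admissible skeleta with the same boundary, up to isomorphism, by bubble, lune and triangle moves.
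This recovers \cite[Thm.\,2.12]{CMRSS1} without Pachner's theorem.
\end{enumerate}
\end{remark}

\appendix

\section{Proof of Proposition~\ref{prop:thick}}\label{app:thick}

Let $C=s^*$ be a dual cell, and let $0<\dots<k$ be the chambers of $S$ at $s$.
We colour $C$ with these chambers in two ways:
\begin{equation}
C_i=\text{the part of $C$ in the closed chamber $i$} \, ,\qquad
C'_i=\bigcup_{t\geqslant s,\ m(t)=i}C\cap H(t) \, .
\end{equation}
The points with more than one colour form $S\cap C$ in the first colouring, and $\Th(\PP_S)\cap C$ in the second.
In both, walls are co-oriented from the lower colour to the higher one.
Both colourings restrict to the corresponding colourings of the cells in $\partial C$.
So it suffices to construct a homeomorphism $h=h_S$ with $h(C_i)=C'_i$ for all $C$ and $i$.

We do this by induction on the dimension of the cells.
We first treat the dual cells of the surface $\partial M$, by the same argument one dimension lower.
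That step involves only $S\cap\partial M$, which gives property~\ref{it:bdy}.

Suppose that $h$ has been defined on $\partial C$.
The cell $C$ is the cone with apex $b_s$ over $E=\bigcup_{t>s}t^*$.
For a non-empty set $J$ of colours, write $C_J=\bigcap_{i\in J}C_i$ and $E_J=E\cap C_J$, and likewise with primes.
Then $E'_J=h(E_J)$.
The set $C_J$ is the cone over $E_J$, and by the local models it is a ball of dimension $\dim C+1-|J|$.
If $J$ omits a colour, then the apex lies on the boundary of this ball, so $E_J$ is a ball as well.

The handle $H(s)$ meets $C$ in a smaller cone $B$ around $b_s$, which has the colour $m(s)=0$.
The rest of $C$ is a band $E\times[0,1]$, with $E\times\{0\}\subset B$, on which the second colouring is the product colouring.
For a 1-simplex $s$ in an edge of $S$, the two colourings are
\begin{equation}
\begin{tikzpicture}[baseline=-0.5ex,scale=1.2]
\draw[dashed] (0,0) circle (1);
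\foreach \a in {90,210,330} \draw[very thick] (0,0) -- (\a:1);
\node at (270:0.7) {$0$};
\node at (150:0.7) {$1$};
\node at (30:0.7) {$2$};
\end{tikzpicture}
\qquad\text{and}\qquad
\begin{tikzpicture}[baseline=-0.5ex,scale=1.2]
\draw[dashed] (0,0) circle (1);
\foreach \a in {90,210,330} \draw[very thick] (\a:0.4) -- (\a:1);
\draw[very thick] (-30:0.4) arc (-30:210:0.4);
\draw[dotted] (210:0.4) arc (210:330:0.4);
\node at (0,0) {$B$};
\node at (270:0.7) {$0$};
\node at (150:0.7) {$1$};
\node at (30:0.7) {$2$};
\end{tikzpicture}
\ .
\end{equation}
In general, for non-empty $J$ with $0\notin J$,
\begin{equation}
\begin{aligned}
C'_J&=E'_J\times[0,1] \, ,\\
C'_{\{0\}}&=B\cup\big(E'_{\{0\}}\times[0,1]\big) \, ,\\
C'_{J\cup\{0\}}&=\big(E'_J\times\{0\}\big)\cup\big(E'_{J\cup\{0\}}\times[0,1]\big) \, .
\end{aligned}
\end{equation}
The first set is a cylinder over a ball.
Each of the other two is a ball with a collar attached along a (possibly empty) codimension-0 submanifold of its boundary.
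So for every non-empty $J$, the set $C'_J$ is a ball of the same dimension as $C_J$.

The boundary of $C_J$ is the union of $C_J\cap\partial C$ and the $C_I$ with $I\supsetneq J$, and the same holds with primes.
By the Alexander trick we can therefore extend $h$ to homeomorphisms $C_J\lra C'_J$, in order of increasing dimension.
This completes the induction.

For property~\ref{it:sheet}, let $j$ be as in \eqref{eq:sides}, so that
\begin{equation}
Q\cap C=(C_0\cup\dots\cup C_j)\cap(C_{j+1}\cup\dots\cup C_k) \, .
\end{equation}
Its image under $h$ is the interface in $C$ between the handles $H(t)$ with $m(t)>j$ and the other handles.
Now $m(t)>j$ holds exactly if all chambers at $t$ are on the positive side of $Q$, that is, if $t$ lies on the positive side of $Q$ and not in $Q$.
This condition does not involve $S$.
\qed

\end{document}
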